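\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={6in,8.6in},centering]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hn}{\mathbb{H}^{N}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}

\title[The Gelfand equation without symmetry]{The Dirichlet problem at infinity for $-\Delta_g u=e^u$\\ and the classification of non-radial solutions}
\author{Claude}
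\date{Autonomous unpublished manuscript}

\begin{abstract}
We study entire solutions of the Gelfand equation $-\Delta_g u=e^u$ on negatively curved manifolds of dimension $N\ge2$, without symmetry assumptions. Every Cartan--Hadamard manifold with pinched negative curvature is shown to carry a stable solution $U=-\log r+O(1)$. The solutions with $u-U=O(r^{-\gamma})$, $\gamma>1/2$, have a trace at infinity, which appears as a lower order term of $e^{-u}$. The trace maps the stable ones bijectively onto an infinite-dimensional convex set, and together with stability it decides which solutions intersect. This leads to a Dirichlet problem at infinity which, for arbitrary continuous data, behaves like the Gelfand problem in a bounded domain. It is solvable up to an extremal parameter, and for $N\le9$ there is a smooth extremal solution and a second solution near it. On the hyperbolic space we show that the radial solutions are exactly those with constant data, and we prove a sharp asymptotic inequality for all entire solutions.
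\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth, connected, complete and noncompact Riemannian manifold of dimension $N\ge2$, and let $\Delta=\Delta_g$ be its Laplace--Beltrami operator. The subject of this paper is the equation
\begin{equation}\label{main}
-\Delta u=e^u\quad\text{in }M
\end{equation}
when $M$ is negatively curved. No symmetry is imposed on $u$ and, in the main case, none on $M$.

Equation \eqref{main} arises in combustion, in the theory of gas spheres and in the conformal geometry of surfaces, see \cite{Dup}. In $\R^N$ its radial solutions were analysed by Joseph and Lundgren \cite{JL}, who found that their behaviour changes at $N=10$; see also \cite{Tello}. Farina \cite{Far} proved that for $N\le9$ there is no stable solution, radial or not. In a bounded domain the picture is of another kind. The Dirichlet problem has a branch of stable solutions which ends at an extremal parameter, and the extremal solution is smooth when $N\le 9$, see \cite{CR,BV}.

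On the hyperbolic space $\hn$ and on Riemannian models, power nonlinearities have received much attention, see \cite{BFG,BGGV,HJZ,MS}. For \eqref{main} the closest earlier work is that of Berchio, Ferrero, Ganguly and Roychowdhury \cite{BFGR}, who classified the radial solutions on models. Let $r$ be the distance from the pole $o$. On $\hn$ they prove that every radial solution is asymptotic to $-\log r$. If $N\ge10$, all radial solutions are stable and no two of them intersect. If $N\le9$, there is a number $\eta$ such that a radial solution is stable exactly when $u(o)\le\eta$, and any two unstable ones intersect. A weighted version is treated in \cite{JZ}. These results rest on ordinary differential equations. We know of no earlier description of the non-radial solutions of \eqref{main} on $\hn$, and of no existence theorem for \eqref{main} on general negatively curved manifolds.

For harmonic functions, symmetry was removed long ago through the Dirichlet problem at infinity \cite{An,Su,AS,Anc}, and bounded solutions of semilinear equations have been studied from related points of view in \cite{BM,CEM}. That theory does not apply directly to \eqref{main}. If $u\sim-\log r$, then the boundary value of $u$ is $-\infty$ and the Green potential of $e^u$ diverges. Moreover, the natural barriers $-\log(t+cr)$ come in the wrong order, with the supersolutions below the subsolutions.

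We show that \eqref{main} is nevertheless a boundary value problem. The boundary datum sits in a lower order term of $e^{-u}$. On $\hn$ the boundary condition is
\begin{equation}\label{bcH}
(N-1)\,e^{-u}-r-\frac{\log r}{N-1}\ \longrightarrow\ \varphi+c\quad\text{at infinity},
\end{equation}
where $\varphi$ is any continuous function on $\mathbb S^{N-1}$ and $c\in\R$. There is a threshold $c^*(\varphi)$ such that \eqref{main}--\eqref{bcH} has exactly one stable solution for $c>c^*(\varphi)$ and no solution for $c<c^*(\varphi)$. For $N\le9$ there is exactly one solution at the threshold, and there are at least two just above it. When $\varphi=0$ all solutions are radial, and the one at the threshold has $u(o)=\eta$. So the radial family of \cite{BFGR} is one slice of an infinite-dimensional family, and $\eta$ marks the extremal solution of a Gelfand problem posed at infinity.

The same structure is present on every Cartan--Hadamard manifold with pinched negative curvature. There the first difficulty is to find one solution. We do so by constructing a right inverse of $\Delta$ which sends bounded functions to Lipschitz functions and, up to a bounded error, preserves positivity. The classification then rests on the fact that the powers of $e^{-U}$, for a suitable solution $U$, are barriers for the linearized operator.

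Section \ref{S2} contains the statements. Existence is proved in Section \ref{S3} and the trace is constructed in Section \ref{S4}. Section \ref{S5} collects comparison lemmas, from which the classification is derived in Section \ref{S6}. The hyperbolic space is treated in Section \ref{S7}. The Appendix lists the known geometric facts that we use.

\section{Statement of the problem and main results}\label{S2}

\subsection{Notations}
We fix $o\in M$ and put $r=d(o,\cdot)$. We have two classes of manifolds in mind.
\begin{itemize}
\item[(H1)] $M$ is simply connected and its sectional curvatures lie in $[-b^2,-a^2]$, where $0<a\le b$.
\item[(H2)] $M$ is a model with pole $o$ and metric ${\rm d}r^2+\psi(r)^2{\rm d}\omega^2$, where $\psi'>0$, $\psi'/\psi\to\Lambda\in(0,\infty]$ and $\psi/\psi'\notin L^1(0,\infty)$. If $\Lambda=\infty$, the function $[\log(\psi'/\psi)]'$ is bounded at infinity.
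\end{itemize}
Condition (H2) allows unbounded curvature. Under it, every radial solution is global, decreasing, and tends to $-\infty$, by \cite[Proposition 2.1, Theorem 2.2]{BFGR}. In both cases the sphere at infinity $\partial M$ is identified with the unit sphere of $T_oM$. For $\varphi\in C(\partial M)$, ``$f\to\varphi$ at infinity'' means that $f(\exp_o(r\theta))\to\varphi(\theta)$ uniformly as $r\to\infty$.

Solutions are classical, hence smooth. A \emph{supersolution} is a locally Lipschitz function $v$ with $-\Delta v\ge e^v$ in the weak sense. We write
\[
L_v=-\Delta-e^v,\qquad E(s)=e^s-1-s\ge0 .
\]
A solution $u$ is \emph{stable} if $\int_M(|\nabla\xi|^2-e^u\xi^2)\ge0$ for all Lipschitz $\xi$ with compact support. As is well known, this holds if $L_u$ has a positive supersolution.

\subsection{Existence and asymptotic behaviour}
A function $U$ solves \eqref{main} if and only if $W=e^{-U}$ solves
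\begin{equation}\label{eqW}
\Delta W=1+\kappa,\qquad \kappa:=|\nabla W|^2/W .
\end{equation}

\begin{definition}
A solution $U$ of \eqref{main} is a \emph{reference solution} if $W=e^{-U}$ tends to $+\infty$ at infinity, $|\nabla W|$ is bounded, and $\kappa\le1/8$.
\end{definition}

\begin{theorem}\label{Texist}
Let $N\ge2$. Under {\rm(H1)} there is a reference solution $U$ with $U=-\log r+O(1)$ as $r\to\infty$. Under {\rm(H2)} every radial solution with $U(o)$ sufficiently negative is a reference solution. Reference solutions are stable.
\end{theorem}

From now on $U$ is a fixed reference solution on $M$, $W=e^{-U}$ and $L=L_U$. Let $\cA$ be the space of continuous functions $f$ such that $|f|\le CW^{-\gamma}$ for some $C$ and some $\gamma>1/2$. Since $\inf W>0$, we may and do take $\gamma\le1$. Set
\[
\cC=\{u\text{ solution of \eqref{main}}:\ u-U\in\cA\},\qquad \cJ=\{h\in\cA:\ Lh=0\}.
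\]

\begin{theorem}\label{Ttrace}
Let $M$ be any manifold with a reference solution $U$.
\begin{itemize}
\item[$(i)$] For every $u\in\cC$ there is exactly one $h\in\cJ$, the \emph{trace} $\tr u$ of $u$, such that $u=U+h+o(W^{-1})$ at infinity. Moreover $u\ge U+h$.
\item[$(ii)$] There is exactly one $Z\in\cJ$ with $WZ\to1$ at infinity, and $Z>0$.
\item[$(iii)$] Assume {\rm(H1)} or {\rm(H2)}. For every $\varphi\in C(\partial M)$ there is exactly one $h_\varphi\in\cJ$ with $Wh_\varphi\to\varphi$ at infinity. A solution $u$ belongs to $\cC$ and has trace $h_\varphi$ if and only if $e^{-U}-e^{-u}\to\varphi$ at infinity.
\end{itemize}
\end{theorem}

\subsection{Stability and intersection properties}
Let $\cK=\{\tr u:u\in\cC\}$.

\begin{theorem}\label{Tclass}
Let $N\ge 2$ and let $M$ be any manifold with a reference solution.
\begin{itemize}
\item[$(i)$] The set $\cK$ is convex, and every $h\in\cK$ is the trace of exactly one stable solution $S(h)\in\cC$.
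\item[$(ii)$] If $h\in\cK$, $h'\in\cJ$ and $h'\le h$, then $h'\in\cK$. For every $h\in\cJ$ there is $t^*(h)\in\R$ such that $h+tZ\in\cK$ for $t<t^*(h)$ and $h+tZ\notin\cK$ for $t>t^*(h)$.
\item[$(iii)$] Let $u,v\in\cC$ be distinct. Then $u<v$ in $M$ if and only if $u$ is stable and $\tr u\le\tr v$.
\end{itemize}
\end{theorem}

In particular $S(h)$ is the smallest solution with trace $h$, and two unstable solutions in $\cC$ always intersect. Under (H1) or (H2), for every $\varphi\in C(\partial M)$ the \emph{Dirichlet problem at infinity}
\begin{equation}\label{DP}
-\Delta u=e^u\ \text{ in }M,\qquad e^{-U}-e^{-u}\to\varphi+t\ \text{ at infinity}
\end{equation}
has exactly one stable solution for $t<t^*(h_\varphi)$, and no solution for $t>t^*(h_\varphi)$. The dimension enters at the threshold.

\begin{theorem}\label{Tlow}
Assume {\rm(H1)} and $2\le N\le9$.
\begin{itemize}
\item[$(i)$] There is $C_0=C_0(N,a,b)$ such that every stable solution of \eqref{main}, in $\cC$ or not, satisfies $u\le C_0$.
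\item[$(ii)$] For every $h\in\cJ$ there is exactly one solution in $\cC$ with trace $h+t^*(h)Z$, and it is stable.
\item[$(iii)$] For every $h\in\cJ$ there is $\delta>0$ such that, for $t^*(h)-\delta<t<t^*(h)$, there is also an unstable solution in $\cC$ with trace $h+tZ$.
\end{itemize}
\end{theorem}

\subsection{The hyperbolic space}
Let $M=\hn$, $n=N-1$, and let $U$ be radial. We denote by $\bar u(r)$ the mean of $u$ over the sphere of radius $r$ about $o$, and by $u_\alpha$ the radial solution with $u_\alpha(o)=\alpha$. For $N\le9$, $\eta$ is the largest $\alpha$ for which $u_\alpha$ is stable, see \cite[Theorem 2.6]{BFGR}. We shall see that
\[
\cC=\{u\text{ solution of \eqref{main}}:\ u=\log(n/r)+O(r^{-\gamma})\text{ for some }\gamma>1/2\},
\]
and that \eqref{DP} is equivalent to \eqref{main}--\eqref{bcH}, with $t$ decreasing as $c$ increases. Let $c^*(\varphi)$ be the corresponding threshold. We say that $u$ has \emph{datum} $\varphi$ if \eqref{bcH} holds with $c=0$.

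\begin{theorem}\label{Thyp}
Let $M=\hn$, $N\ge2$.
\begin{itemize}
\item[$(i)$] Let $u$ be a solution tending to $-\infty$ at infinity. If $\osc_{\{u=\ell\}}r$ stays bounded as $\ell\to-\infty$, then $u\in\cC$. If it tends to $0$, then $u$ is radial.
\item[$(ii)$] A solution with datum $\varphi$, stable or not, is radial about $o$ if and only if $\varphi$ is constant. It is radial about some point if and only if $e^{\varphi}$ is the restriction to $\mathbb S^{n}$ of an affine function.
\item[$(iii)$] For every solution $u$ of \eqref{main}, with no assumption at infinity, the following limit exists in $\R\cup\{+\infty\}$ and
\[
\lim_{r\to\infty}\Big(n\,e^{-\bar u(r)}-r-\frac{\log r}{n}\Big)\ \ge\ c^*(0).
\]
The constant is optimal. Equality holds if and only if $N\le9$ and $u=u_\eta$.
\item[$(iv)$] If $N\ge10$, statements $(i)$ and $(ii)$ of Theorem \ref{Tlow} are false on $\hn$.
\end{itemize}
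\end{theorem}

\begin{remark}
Part $(i)$ shows that $\cC$ contains every solution tending to $-\infty$ whose level sets stay at a bounded distance from spheres, with no rate assumed. We do not describe the solutions outside $\cC$. Under (H1) alone, the class $\cC$ depends on the choice of $U$, and the theorems hold for every choice. We leave open whether Theorem \ref{Tlow}-$(i)$ fails for $N\ge10$ on every manifold satisfying (H1).
\end{remark}

\section{Proof of Theorem \ref{Texist}}\label{S3}

Assume (H1). In this section constants depend only on $N,a,b$, and (F1)--(F4) refer to the Appendix. Let $G$ be the Green function of $-\Delta$, let $G[f]=\int G(\cdot,y)f(y)\,{\rm d}y$, and put $\varepsilon=a/2$.

The potential $G[f]$ requires $f$ to decay, see e.g.\ \cite{CMP}. To treat bounded $f$ we subtract harmonic functions from $G$, as in the classical Weierstrass construction. The point is to choose them so that positivity is almost preserved. The first lemma is a quantitative form of the argument of Anderson and Schoen \cite{AS}.

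\begin{lemma}\label{Lbar}
Let $p\in M$, $\rho=d(p,\cdot)$ and $j\ge0$.
\begin{itemize}
\item[$(i)$] $G[e^{-\varepsilon|\rho-j|}]\le Ce^{-\varepsilon(\rho-j)^+}$.
\item[$(ii)$] Let $F$ be continuous, with $\osc_{B_1(x)}F\le e^{-\varepsilon|\rho(x)-j|}$ for all $x$. There is a unique harmonic function $\cH F$ with $\cH F-F\to0$ at infinity, and $|\cH F-F|\le Ce^{-\varepsilon(\rho-j)^+}$.
\end{itemize}
\end{lemma}

\begin{proof}
The positive function $B=\int_\rho^\infty e^{-\varepsilon|s-j|}{\rm d}s$ satisfies, in the weak sense,
\[
-\Delta B\ge(\Delta\rho-\varepsilon)e^{-\varepsilon|\rho-j|}\ge\varepsilon e^{-\varepsilon|\rho-j|}.
\]
This gives $(i)$. For $(ii)$ take $\cH F=\tilde F+G[\Delta\tilde F]$, with $\tilde F$ as in (F3), and use $(i)$. Uniqueness follows from the maximum principle.
\end{proof}

For $y$ with $r(y)\ge1$ we introduce a continuous version of the shadow of $y$,
\[
\chi_y(x)=\big(1-d(y,[o,x])\big)^+ ,
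\]
where $[o,x]$ is the geodesic segment. We claim that
\begin{equation}\label{oscchi}
\osc_{B_1(x)}\chi_y\le Ce^{-a\,d(x,y)} .
\end{equation}
We may suppose that $d(x,y)\ge10$ and that $\chi_y\not\equiv0$ in $B_1(x)$. Then $d(y,[o,x])<2$, so $d(x,y)\le r(x)-r(y)+4$. For $x'\in B_1(x)$, the value $\chi_y(x')$ depends only on the part of $[o,x']$ where $r\le r(y)+1$. By (F2a) this part lies within $Ce^{-a(r(x)-r(y))}$ of the corresponding part of $[o,x]$, and conversely. This proves \eqref{oscchi}.

By Lemma \ref{Lbar} with $p=y$ and $j=0$, the harmonic function $H_y=\cH\chi_y$ exists and
\begin{equation}\label{Hy}
|H_y(x)-\chi_y(x)|\le Ce^{-\varepsilon d(x,y)} .
\end{equation}
It depends continuously on $y$, and it is positive by the maximum principle. Put $m(y)=G(o,y)/H_y(o)$.

\begin{lemma}\label{Lkernel}
We have $m\le C$. There are $\tau\ge1$ and $\delta\in(0,\varepsilon]$ such that
\[
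|m(y)H_y(x)-G(x,y)|\le Ce^{-\delta(r(y)-r(x))}G(x,y)\qquad\text{if }r(y)-r(x)\ge3\tau .
\]
\end{lemma}

\begin{proof}
On the ray from $o$ through $y$, beyond $y$, we have $\chi_y=1$. By \eqref{Hy}, $H_y\ge1/2$ at a point at a bounded distance from $y$. The Harnack inequality gives $H_y\ge c>0$ on $\overline{B_1(y)}$. By (F1) and the maximum principle, $G(\cdot,y)\le CH_y$ outside $B_1(y)$. Hence $m\le C$.

Let $\sigma$ be the unit speed geodesic with $\sigma(0)=y$ and $\sigma(r(y))=o$. Let $\Gamma_s$ and $\Gamma_s'$ be the cone and the truncated cone of (F4) with vertex $\sigma(s)$ and axis $\sigma'(s)$. If $\tau$ is large enough and $r(y)\ge3\tau$, then:
\begin{itemize}
\item[-] $\Gamma_{s+\tau}\subset\Gamma_s'$, by (F2b);
\item[-] $x,o\in\Gamma_s$ whenever $r(y)-s\ge r(x)+\tau$, by (F2c);
\item[-] $\chi_y=0$ on $\overline{\Gamma_\tau}$.
\end{itemize}
To check the last point, let $z\in\overline{\Gamma_\tau}$ and $p=\sigma(\tau)$. By (F2b), $d(y,z)\ge\tau+d(p,z)-C$, while $r(z)\le r(y)-\tau+d(p,z)$. If $\chi_y(z)>0$ we would have $r(z)\ge r(y)+d(y,z)-2$, hence $2\tau\le C+2$, which is false for large $\tau$.

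So $H_y$ and $G(\cdot,y)$ are positive and harmonic on $\overline{\Gamma_\tau}$, and there they tend to $0$ at infinity. Let $i_k$ and $s_k$ be the infimum and supremum of $Q=H_y/G(\cdot,y)$ on $\Gamma_{k\tau}$. By (F4), $s_2\le C_1i_2$. For $k\ge2$ we apply (F4) on $\Gamma_{k\tau}$ to $H_y-i_kG(\cdot,y)$, which is positive or identically zero there, and to $G(\cdot,y)$. We get $s_{k+1}-i_k\le C_1(i_{k+1}-i_k)$, and therefore
\[
s_{k+1}-i_{k+1}\le(1-C_1^{-1})(s_k-i_k).
\]
Thus $s_k/i_k\le1+C(1-C_1^{-1})^k$. Now take $k=\lfloor(r(y)-r(x))/\tau\rfloor-1\ge2$. Then $x,o\in\Gamma_{k\tau}$, and the claim follows because $m(y)H_y(x)/G(x,y)=Q(x)/Q(o)$.
\end{proof}

\begin{proposition}\label{Pinv}
There is a linear operator $\cP:L^\infty(M)\to C^1(M)$ such that $\Delta\cP f=f$ and
\[
|\cP f(o)|+\|\nabla\cP f\|_\infty\le C\|f\|_\infty,\qquad \cP f\ge-C\|f\|_\infty\ \text{ if }f\ge0 .
\]
\end{proposition}

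\begin{proof}
Let $\|f\|_\infty\le1$. For integers $j\ge1$ put $A_j=\{j\le r<j+1\}$ and
\[
F_j=\int_{A_j}f(y)m(y)\chi_y\,{\rm d}y,\qquad \Phi_j=\int_{A_j}f(y)\big(m(y)H_y-G(\cdot,y)\big)\,{\rm d}y .
\]
Then $\Delta\Phi_j=f1_{A_j}$, and $F_j=0$ where $r\le j-1$.

Fix $x$. If $y\in A_j$ and $\chi_y\not\equiv0$ in $B_1(x)$, then $y$ is within distance $2$ of the part of $[o,x]$ where $j-2\le r\le j+3$. Such points $y$ fill a set of bounded volume. By \eqref{oscchi},
\begin{equation}\label{oscF}
\osc_{B_1(x)}F_j\le Ce^{-a|r(x)-j|}.
\end{equation}
By \eqref{Hy} and the uniqueness in Lemma \ref{Lbar}, $\Phi_j=\cH F_j-G[f1_{A_j}]$. Lemma \ref{Lbar} with $p=o$ then gives
\[
G[1_{A_j}]+|\Phi_j-F_j|\le Ce^{-\varepsilon(r-j)^+}.
\]
Where $r\le j-3\tau$ we have $F_j=0$, and Lemma \ref{Lkernel} gives $|\Phi_j|\le Ce^{-\delta(j-r)}G[1_{A_j}]$. Altogether
\[
|\Phi_j-F_j|\le Ce^{-\delta|r-j|}\quad\text{in }M.
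\]
Hence $\cP f:=-G[f1_{B_1(o)}]+\sum_{j\ge1}\Phi_j$ converges locally uniformly and solves $\Delta\cP f=f$. It differs from the locally finite sum $\sum_jF_j$ by at most $C$. This sum vanishes at $o$ and is nonnegative if $f\ge0$. By \eqref{oscF} it has bounded oscillation on unit balls. The gradient bound follows from (F1).
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{Texist}.}
Assume (H1). Let $\rho=\sqrt{1+r^2}$, choose $c>0$ with $0\le c\Delta\rho\le1$, and set $T=c\rho+\cP(1-c\Delta\rho)$. Then
\[
\Delta T=1,\qquad T\ge cr-C,\qquad|\nabla T|\le C .
\]
Let $\mathcal B=\{f\in L^\infty(M):0\le f\le1/8\}$. For $f\in\mathcal B$ and a large constant $t$, the function $w_f=t+T+\cP f$ satisfies $w_f\ge t/2+cr$ and $|\nabla w_f|\le C$. So $\mathcal F(f)=|\nabla w_f|^2/w_f$ belongs to $\mathcal B$. For $f_1,f_2\in\mathcal B$,
\[
|\mathcal F(f_1)-\mathcal F(f_2)|\le C\Big(\frac1{t/2+cr}+\frac{1+r}{(t/2+cr)^2}\Big)\|f_1-f_2\|_\infty\le\frac Ct\|f_1-f_2\|_\infty .
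\]
For large $t$ the map $\mathcal F$ thus has a fixed point $f$. Then $W=w_f$ solves \eqref{eqW} with $\kappa=f\le1/8$, it is smooth by elliptic regularity, and it is comparable to $1+r$. So $U=-\log W$ is the required solution.

Assume (H2) and let $U$ be radial. Then $W\to\infty$, and $q=W'\ge0$ solves
\[
q'+(N-1)\frac{\psi'}{\psi}q=1+\frac{q^2}{W},\qquad q(0)=0.
\]
Let $\mu=\inf(N-1)\psi'/\psi>0$ and suppose $W(0)\ge32/\mu^2$. At a point where $q=2/\mu$ we would have $q'\le-2+1+1/8<0$. Hence $q<2/\mu$ everywhere, and $\kappa\le1/8$.

Finally, on any manifold, \eqref{eqW} gives for every $\beta\in\R$
\begin{equation}\label{power}
L\,W^{-\beta}=(\beta-1-\beta^2\kappa)\,W^{-\beta-1}.
\end{equation}
For a reference solution $LW^{-2}\ge\frac12W^{-3}$, so $U$ is stable. \qed

\section{Proof of Theorem \ref{Ttrace}}\label{S4}

From now on constants may depend on $U$ and on the functions under consideration. Note that $\kappa\le C/W$ and $W\le C(1+r)$. Since $LW^{-2}>0$, the operator $L$ satisfies the maximum principle in bounded domains. For a function $v$ we shall often use the identity
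\begin{equation}\label{ident}
-\Delta v-e^v=L(v-U)-W^{-1}E(v-U).
\end{equation}

\begin{lemma}\label{Llin}
\begin{itemize}
\item[$(i)$] Let $1<\beta\le2$ and let $f$ be continuous with $|f|\le W^{-\beta-1}$. The solution of $Lp=f$ in a smooth bounded domain, with zero boundary values, satisfies $|p|\le C_\beta W^{-\beta}$, where $C_\beta$ does not depend on the domain. There is a unique solution $\cG f$ in $M$ which is $o(W^{-1})$. It satisfies the same bound, and $\cG f\ge0$ if $f\ge0$.
\item[$(ii)$] There is $Z$ with $LZ=0$ and $W^{-1}\le Z\le W^{-1}+CW^{-2}$.
\item[$(iii)$] If $Lz\le0$ in $M$ and $\limsup Wz\le0$ at infinity, then $z\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{power}, $LW^{-\beta}\ge\frac{\beta-1}{2}W^{-\beta-1}$ outside a compact set. Hence, for $A$ large, $L(W^{-\beta}+AW^{-2})\ge\frac{\beta-1}2W^{-\beta-1}$ in all of $M$. This barrier gives the bound in $(i)$, and an exhaustion gives a solution $\cG f$ in $M$ with the same bound and the stated sign.

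Since $LW^{-1}=-\kappa W^{-2}$ and $0\le\kappa W^{-2}\le CW^{-3}$, the function $Z=W^{-1}+\cG[\kappa W^{-2}]$ satisfies $(ii)$. In $(iii)$, for every $s>0$ we have $z\le sZ$ outside a compact set, hence everywhere. Finally, $(iii)$ gives the uniqueness in $(i)$.
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{Ttrace}.}
All the uniqueness statements follow from Lemma \ref{Llin}-$(iii)$, and $(ii)$ has been proved.

Let $u\in\cC$ with $|u-U|\le CW^{-\gamma}$. Then $0\le W^{-1}E(u-U)\le CW^{-2\gamma-1}$, so $p=\cG[W^{-1}E(u-U)]$ satisfies
\begin{equation}\label{rest}
0\le p\le CW^{-2\gamma}=o(W^{-1}).
\end{equation}
By \eqref{ident}, $h=u-U-p$ belongs to $\cJ$. This proves $(i)$.

For $(iii)$, let $\varphi$ first be smooth, and put $F(\exp_o(r\theta))=\zeta(r)\varphi(\theta)$, where $\zeta$ is smooth, $\zeta=0$ near $0$ and $\zeta=1$ on $[1,\infty)$. Under (H2), $\nabla F$ and $\Delta F$ decay exponentially, because $1/\psi$ does. Under (H1) the same is true after replacing $F$ by $\tilde F$, by (F2a) and (F3). In both cases $F\to\varphi$ at infinity and $L(F/W)=O(W^{-3})$. So we may take $h_\varphi=F/W-\cG[L(F/W)]$. By Lemma \ref{Llin}-$(iii)$, $|h_\varphi|\le\|\varphi\|_\infty Z$. Uniform approximation then gives $h_\varphi$ for continuous $\varphi$.

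Lastly, $e^{-U}-e^{-u}=W(1-e^{U-u})$. If one of the functions $e^{-U}-e^{-u}$ and $W(u-U)$ is bounded, then so is the other, and their difference tends to $0$. This gives the stated equivalence. \qed

\section{Preliminary results about stability and comparison}\label{S5}

The three lemmas below have classical counterparts in bounded domains, see \cite{BV,Dup,Mar}. Here they have to be proved without finite energy. We use the function
\[
\Theta=W^{-1}+W^{-3/2},
\]
which is comparable to $W^{-1}$ and to $Z$. If $v-U\in\cA$, then $(e^v-e^U)\Theta=o(W^{-5/2})$. Hence, by \eqref{power},
\begin{equation}\label{theta}
L_v\Theta\ge\tfrac14W^{-5/2}\quad\text{outside a compact set}.
\end{equation}

\begin{lemma}\label{Lcomp}
Let $u\in\cC$ be stable. Let $v\in C^2(M)$ satisfy $-\Delta v\ge e^v-f$, where $f\ge0$ is continuous with compact support. Put $w=u-v$ and assume that $\limsup Ww\le0$ at infinity. Then
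\[
\int_Me^uE(-w)\,w^+\le\int_Mf\,w^+ .
\]
In particular $u\le v$ if $f=0$.
\end{lemma}

\begin{proof}
We have $L_uw\le e^u-e^v-e^uw+f=-e^uE(-w)+f$. For $s>0$ the function $z=(w-s\Theta)^+$ has compact support, so stability gives
\[
0\le\int_M z\,L_u(w-s\Theta)\le-\int_Me^uE(-w)z+\int_Mfz+s\int_M(L_u\Theta)^-z .
\]
By \eqref{theta}, $(L_u\Theta)^-$ has compact support. We let $s\to0$ and use monotone convergence.
\end{proof}

\begin{lemma}\label{Lmin}
Let $h\in\cJ$, and let $v$ be a supersolution with $v-U\in\cA$ and $v\ge U+h$. Then there is a stable solution $u\in\cC$ with $\tr u=h$ and $u\le v$.
\end{lemma}

\begin{proof}
By \eqref{ident}, $U+h$ is a subsolution. Let $\Omega_k$ be an exhaustion of $M$ by smooth bounded domains. Monotone iteration starting from $U+h$ gives a solution $u_k\ge U+h$ in $\Omega_k$, equal to $U+h$ on $\partial\Omega_k$. It lies below every supersolution in $\Omega_k$ which lies above $U+h$. In particular $u_k\le v$.

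Suppose that $L_{u_k}$ has a negative first Dirichlet eigenvalue in $\Omega_k$, with eigenfunction $\xi>0$. Then $u_k-s\xi$ is a supersolution for small $s>0$. It lies above $U+h$, by \eqref{ident} and the maximum principle for $L$. This contradicts the minimality of $u_k$, so $u_k$ is stable in $\Omega_k$.

From $U+h\le u_k\le v$ we get $|u_k-U|\le CW^{-\gamma}$, uniformly in $k$. Since $L(u_k-U-h)=W^{-1}E(u_k-U)$, Lemma \ref{Llin} gives $0\le u_k-U-h\le CW^{-2\gamma}$. A subsequence converges locally uniformly to the required solution.
\end{proof}

\begin{lemma}\label{Lrigid}
Let $h\in\cJ$ be such that $h+tZ\notin\cK$ for all $t>0$. If $v\in C^2(M)$ is a supersolution with $v-U\in\cA$ and $v\ge U+h$, then $v$ is a stable solution with trace $h$.
\end{lemma}

\begin{proof}
Let $u\le v$ be given by Lemma \ref{Lmin}, and suppose that $u\ne v$. As $v-u$ is superharmonic, $u<v$ everywhere. Then $w=(u+v)/2$ satisfies $-\Delta w-e^w>0$ everywhere. For $0<s<1$,
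\[
-\Delta(w+s\Theta)-e^{w+s\Theta}=(-\Delta w-e^w)+sL_w\Theta-e^wE(s\Theta),
\]
and $e^wE(s\Theta)\le Cs^2W^{-3}$. For small $s$ the right-hand side is nonnegative: outside a compact set by \eqref{theta}, and on that set because of the first term. So $w+s\Theta$ is a supersolution, and it lies above $U+h+tZ$ for some $t>0$. Lemma \ref{Lmin} gives $h+tZ\in\cK$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{Tclass} and \ref{Tlow}}\label{S6}

\subsection{Proof of Theorem \ref{Tclass}}
$(i)$ A convex combination of two solutions $u_1,u_2\in\cC$ is a supersolution. By Theorem \ref{Ttrace}-$(i)$ it lies above $U+h$, where $h$ is the same combination of their traces. By Lemma \ref{Lmin}, $h$ is the trace of a stable solution. This proves convexity and, taking $u_1=u_2$, the existence of $S(h)$. Uniqueness follows from Lemma \ref{Lcomp}.

$(iii)$ Suppose $u<v$. Then $L_u(v-u)=e^uE(v-u)>0$, so $u$ is stable, as observed in \cite[Lemma 6.2]{BFGR}. Also $\tr u-\tr v\le o(W^{-1})$, so $\tr u\le\tr v$ by Lemma \ref{Llin}-$(iii)$. Conversely, if $u$ is stable and $\tr u\le\tr v$, then $u\le v$ by Lemma \ref{Lcomp}. The inequality is strict because $v-u$ is superharmonic.

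$(ii)$ The first assertion follows from Lemma \ref{Lmin} with $v=S(h)$. It remains to show that, for $h\in\cJ$, the set $\{t:h+tZ\in\cK\}$ is bounded above and nonempty. Fix a test function $\xi\not\equiv0$. If $h+tZ\in\cK$, the stability of $S(h+tZ)$ gives $\int e^{U+h+tZ}\xi^2\le\int|\nabla\xi|^2$. This bounds $t$ from above.

Let $|h|\le AW^{-\gamma}$ and $\beta=\gamma+\frac12$, so that $1<\beta\le2\gamma\le 2$. For large $R$ put $t=\frac12R^{1/2}$ and
\[
y=h-tZ+R^{-1/2}(R/W)^{\beta}.
\]
On $\{W\ge R\}$ we have $|y|\le1$ and, by \eqref{power},
\[
E(y)\le y^2\le CR^{-1}(R/W)^\beta,\qquad W\,Ly\ge\tfrac{\beta-1}2R^{-1/2}(R/W)^\beta .
\]
So $U+y$ is a supersolution there if $R$ is large. Define $\mu>1$ by $\mu^{1-\beta}=1/4$. As $R\to\infty$,
\[
R^{1/2}y\to\tfrac12\ \text{ on }\{W=R\},\qquad R^{1/2}y\to-\tfrac1{4\mu}\ \text{ on }\{W=\mu R\}.
\]
Define $\bar y=0$ on $\{W\le R\}$, $\bar y=\min\{0,y\}$ on $\{R\le W\le\mu R\}$, and $\bar y=y$ on $\{W\ge\mu R\}$. For large $R$, the function $U+\bar y$ is a supersolution in $M$, and $\bar y\in\cA$. Moreover $y\ge h-tZ$ everywhere, and $0\ge h-tZ$ on $\{W\le\mu R\}$ because $A(\mu R)^{1-\gamma}\le t$. Thus $\bar y\ge h-tZ$, and Lemma \ref{Lmin} gives $h-tZ\in\cK$. \qed

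\subsection{Proof of Theorem \ref{Tlow}}
$(i)$ We use the test functions of \cite{CR,Far}. Fix $\alpha\in(0,2)$ with $p=1+2\alpha>N/2$, which is possible since $N\le9$. Put $w=e^{\alpha u}$. Testing the equation with $w^2\xi^2$ and the stability inequality with $w\xi$, we obtain
\[
\frac2\alpha\int\big(\xi^2|\nabla w|^2+w\xi\,\langle\nabla w,\nabla\xi\rangle\big)=\int e^{pu}\xi^2\le\int|\nabla(w\xi)|^2 .
\]
Since $2/\alpha>1$, Young's inequality gives $\int e^{pu}\xi^2\le C\int e^{(p-1)u}|\nabla\xi|^2$. With $\xi=\zeta^p$, H\"older's inequality yields $\int e^{pu}\zeta^{2p}\le C\int|\nabla\zeta|^{2p}$. Hence $\|e^u\|_{L^p(B_1(x))}\le C$ for every $x$.

In $B_1(x)$ write $u=u_1+u_2$, where $u_1\ge0$ is the Green potential of $e^u$ in that ball and $u_2$ is harmonic. Then $u_1\le C$ because $p>N/2$. The function $e^{u_2}\le e^u$ is subharmonic and bounded in $L^1(B_1(x))$, so $u_2(x)\le C$.

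$(ii)$ Replacing $h$ by $h+t^*(h)Z$, we may assume $t^*(h)=0$. For $t<0$ let $u^t=S(h+tZ)$. These solutions increase with $t$ and are bounded above by $C_0$. As $t\to0^-$ they converge locally uniformly to a stable solution $u^*\ge U+h$. We must show that $u^*\in\cC$ and $\tr u^*=h$.

Let $|h|\le CW^{-\gamma}$, fix $\beta\in(1,2\gamma)$ and put $v=U+h+W^{-\beta}$. By \eqref{power} and \eqref{ident}, $-\Delta v\ge e^v$ outside a compact set. The function $w_t=u^t-v$ satisfies $Ww_t\to t<0$ at infinity. Lemma \ref{Lcomp}, the bound $u^t\le C_0$ and Fatou's lemma give
\begin{equation}\label{finite}
\int_Me^{u^*}E(v-u^*)\,(u^*-v)^+<\infty .
\end{equation}

We claim that $u^*\to-\infty$ at infinity. Otherwise $u^*(x_k)\ge-C$ along a sequence with $r(x_k)\to\infty$. The function $C_0-u^*$ is nonnegative and has bounded Laplacian, so the Harnack inequality gives $u^*\ge-C'$ on $B_1(x_k)$. Since $v\to-\infty$, the integrand in \eqref{finite} tends to infinity uniformly on these balls. Their volumes are bounded below, a contradiction.

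Choose $R$ such that $e^{u^*}\le a^2/4$ and $-\Delta v\ge e^v$ on $\{r\ge R\}$. There $-\Delta w_t\le\frac{a^2}4w_t$ wherever $w_t>0$, while $B=e^{-ar/2}$ satisfies $-\Delta B>\frac{a^2}4B$. So $w_t/B$ has no positive local maximum in $\{r>R\}$. It is negative near infinity, and on $\{r\le R\}$ it is bounded above uniformly in $t$. Hence $w_t\le CB$ with $C$ independent of $t$, and
\[
0\le u^*-U-h\le W^{-\beta}+Ce^{-ar/2}=o(W^{-1}).
\]
Thus $u^*\in\cC$ and $\tr u^*=h$. By Lemma \ref{Lrigid}, every solution with trace $h$ is stable, and so it equals $u^*$.

$(iii)$ We keep the notation of $(ii)$ and put $u^0=u^*$. Let $X$ be the Banach space of continuous functions $p$ with $\|W^\beta p\|_\infty<\infty$, and define
\[
\mathcal T_t(p)=\cG\big[W^{-1}E(h+tZ+p)\big].
\]
On bounded sets of $\R\times X$ we have $|\mathcal T_t(p)|\le CW^{-2\gamma}$, together with local $C^1$ bounds. Since $2\gamma>\beta$, the map $(t,p)\mapsto\mathcal T_t(p)$ is compact. It is also continuous, and differentiable in $p$. By \eqref{ident} and \eqref{rest}, a fixed point $p$ gives a solution $U+h+tZ+p\in\cC$ with trace $h+tZ$, and $p_t=u^t-U-h-tZ$ is a fixed point for $t\le0$. Since $U+h+tZ\le u^t\le u^*$, all the $p_t$ with $-1\le t\le0$ lie in one open ball $\mathcal B\subset X$.

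For $t=0$ the only fixed point is $p_0$. By compactness there is no fixed point on $\partial\mathcal B$ for $|t|<\delta$, with $\delta\in(0,1)$ small. There is none at all for $t>0$. So the Leray--Schauder degree of $I-\mathcal T_t$ on $\mathcal B$ is zero for $|t|<\delta$.

Let $-\delta<t<0$ and let $z\in X$ be in the kernel of $I-\mathcal T_t'(p_t)$. Then $L_{u^t}z=0$. The function $w=u^*-u^t>0$ satisfies $L_{u^t}w>0$ and $Ww\to-t>0$. Hence $\pm z/w$ tend to $0$ at infinity and have no positive maximum, so $z=0$. Thus $p_t$ has index $\pm1$, and $\mathcal B$ contains another fixed point. The corresponding solution is unstable by Theorem \ref{Tclass}-$(i)$. \qed

\section{Proof of Theorem \ref{Thyp}}\label{S7}

In this section $M=\hn$ and $F(r)=r+\frac1n\log r$.

\begin{lemma}\label{Llevel}
Let $u$ be a solution tending to $-\infty$, with $D=\limsup_{\ell\to-\infty}\osc_{\{u=\ell\}}r<\infty$. Then there is $c\in\R$ such that $\limsup_{r\to\infty}|ne^{-u}-F(r)-c|\le D$.
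\end{lemma}

\begin{proof}
Fix $D'>D$. If $r(x)$ is large, the connected set $\{r\ge r(x)+D'\}$ does not meet the level set through $x$, so $u<u(x)$ on it. Hence, for large $r$,
\begin{equation}\label{sandwich}
\bar u(r+D')\le u\le\bar u(r-D')\quad\text{on the sphere of radius }r .
\end{equation}
The function $p=-\bar u'$ solves $p'+n(\coth r)p=\overline{e^u}$, and the right-hand side tends to $0$. So $p\to0$, and $u-\bar u\to0$ by \eqref{sandwich}. Put $w=e^{-\bar u}$ and $q=w'=pw$. Then
\begin{equation}\label{odeq}
q'+(n\coth r-p)\,q=\overline{e^{u-\bar u}} .
\end{equation}
It follows that $q\to1/n$, $w\sim r/n$ and $p\sim1/r$. By \eqref{sandwich}, $|u-\bar u|\le(D'+o(1))/r$. As $u-\bar u$ has zero mean, the right-hand side of \eqref{odeq} is $1+O(r^{-2})$. Thus
\[
q'+nq=1+q^2/w+O(r^{-2}).
\]
This gives first $q=1/n+O(1/r)$ and $w=r/n+O(\log r)$. Inserting these back, we find $nq=1+\frac1{nr}+O(r^{-2}\log r)$. Hence $nw=F(r)+c+o(1)$ for some $c$. Finally $|ne^{-u}-nw|=nw\,|e^{\bar u-u}-1|\le D'+o(1)$.
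\end{proof}

By the lemma with $D=0$, every radial solution has a constant datum. In particular $nW=F(r)+c_U+o(1)$, which gives the description of $\cC$ in Section \ref{S2}. A solution has datum $\varphi$ if and only if $e^{-U}-e^{-u}\to(c_U-\varphi)/n$. So \eqref{bcH} is the boundary condition of \eqref{DP}, and $c^*(0)=c_U-nt^*(0)$.

\medskip\noindent{\bf Proof of $(ii)$.}
Let $u$ have constant datum. We use moving planes \cite{GNN}, in the hyperbolic form of \cite{KP}. Let $\sigma$ be a unit speed geodesic with $\sigma(0)=o$. For $s\ge0$, let $\Pi_s$ be the hyperplane orthogonal to $\sigma$ at $\sigma(s)$, and let $\Sigma_s$ be the open half-space bounded by $\Pi_s$ which contains $\sigma((s,\infty))$. Let $x^s$ be the reflection of $x$ in $\Pi_s$, and put $w_s(x)=u(x)-u(x^s)$.

By convexity of the exponential, $L_uw_s\le0$. In $\Sigma_s$ we have $r(x)-2s\le r(x^s)\le r(x)$. Since $ne^{-u}-F(r)$ has a constant limit and $F$ is increasing,
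\[
w_s(x)\le e^{u(x)}\big(e^{-u(x^s)}-e^{-u(x)}\big)\le o(W^{-1})\quad\text{as }x\to\infty\text{ in }\Sigma_s .
\]
By \eqref{theta}, choose $R$ with $L_u\Theta>0$ on $\{r\ge R\}$. Then $w_s/\Theta$ has no positive local maximum in $\Sigma_s\cap\{r>R\}$, and it vanishes on $\Pi_s$. Therefore
\begin{equation}\label{ext}
w_s\le0\text{ in }\Sigma_s\cap\{r\le R\}\quad\Longrightarrow\quad w_s\le0\text{ in }\Sigma_s .
\end{equation}
In particular $w_s\le0$ in $\Sigma_s$ for $s>R$. Let $s_0\ge0$ be the least number such that this holds for all $s\ge s_0$, and suppose $s_0>0$.

The function $-w_{s_0}$ is nonnegative and superharmonic in $\Sigma_{s_0}$. It is not identically zero, because $ne^{-u(x)}-ne^{-u(x^{s_0})}\to2s_0$ as $x\to\infty$ along $\sigma$. So it is positive in $\Sigma_{s_0}$, and by Hopf's lemma its normal derivative does not vanish on $\Pi_{s_0}$. By compactness, $w_s\le0$ in $\Sigma_s\cap\{r\le R\}$ for $s$ close to $s_0$. Then \eqref{ext} contradicts the choice of $s_0$. Hence $s_0=0$. As $\sigma$ is arbitrary, $u$ is invariant under all reflections fixing $o$, so it is radial. The converse was noted above.

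Now let $o'=\exp_o(\rho e)$ with $|e|=1$. By the hyperbolic law of cosines,
\[
d(o',\cdot)-r\to\log\big(\cosh\rho-\sinh\rho\,\langle e,\theta\rangle\big)\quad\text{at infinity}.
\]
So $u$ has constant datum with respect to $o'$ exactly when $e^{\varphi}$ is a positive multiple of $\cosh\rho-\sinh\rho\,\langle e,\theta\rangle$. These multiples, as $\rho$ and $e$ vary, are all the positive affine functions on $\mathbb S^n$.

\medskip\noindent{\bf Proof of $(i)$.}
By Lemma \ref{Llevel}, $e^{-U}-e^{-u}$ is bounded, so $u\in\cC$. If $D=0$, then $u$ has constant datum and $(ii)$ applies.

\medskip\noindent{\bf Proof of $(iv)$.}
Suppose that $t^*(0)Z\in\cK$. The stable solution with this trace has constant datum, so it is some $u_\alpha$. Every radial solution has trace $tZ$ with $t\le t^*(0)$. By Theorem \ref{Tclass}-$(iii)$, $u_\alpha$ is therefore the largest stable radial solution. If $N\ge10$, all radial solutions are stable by \cite[Theorem 2.7]{BFGR}. So $t^*(0)Z\notin\cK$, and there is no uniform upper bound for stable solutions. For later use, note that if $N\le9$, then $t^*(0)Z\in\cK$ by Theorem \ref{Tlow}, and the same argument gives $S(t^*(0)Z)=u_\eta$.

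\medskip\noindent{\bf Proof of $(iii)$.}
By Jensen's inequality, $\bar u$ is a smooth radial supersolution. So $y=\bar u-U$ satisfies $Ly\ge0$, by \eqref{ident}. The function $Z$ is radial by uniqueness, and
\[
\big(\sinh^n r\;Z^2\,(y/Z)'\big)'=-\sinh^nr\;Z\,Ly\le0 .
\]
Hence $y/Z$ is nonincreasing, with limit $t\in[-\infty,\infty)$. Since $e^{-\bar u}-W=W(e^{-y}-1)\to-t$, the limit in $(iii)$ equals $c_U-nt$.

If $t$ is finite, then $tZ\le y\le CZ$. Lemma \ref{Lmin} gives $tZ\in\cK$, so $t\le t^*(0)$. This is the stated inequality. The solutions $S(tZ)$ with $t<t^*(0)$ show that the constant is optimal.

If $t=t^*(0)$, then by Lemma \ref{Lrigid} $\bar u$ is the stable solution with trace $t^*(0)Z$. Thus $\overline{e^u}=e^{\bar u}$, which forces $u=\bar u$. By the proof of $(iv)$, $N\le9$ and $u=u_\eta$. Conversely, $u_\eta$ gives equality. \qed

\section*{Appendix: known facts on pinched Cartan--Hadamard manifolds}

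Assume (H1). All constants depend only on $N,a,b$. References are \cite[Chapters I, II]{SY} and \cite[Chapter II.1]{BH}.

\smallskip\noindent(F1) For $p\in M$ we have $\Delta d(p,\cdot)>a$ away from $p$, and $0\le\Delta\sqrt{1+r^2}\le C$. The Green function $G(x,y)$ is at most that of the space of constant curvature $-a^2$ at the same distance. So it is bounded for $d(x,y)\ge1$ and tends to $0$ as $d(x,y)\to\infty$. Balls of a fixed radius have volume bounded above and below. Local elliptic estimates hold with constants independent of the centre of the ball, by \cite{JK}. In particular $|\nabla f(x)|\le C(\osc_{B_1(x)}f+\sup_{B_1(x)}|\Delta f|)$.

\smallskip\noindent(F2) Geodesic triangles are thinner, and have smaller angles, than their comparison triangles in curvature $-a^2$. This has the following consequences.
\begin{itemize}
\item[(a)] If $d(x,x')<1$, then $[o,x']$ lies within distance $1$ of $[o,x]$. For $0\le s\le r(x)-1$, the points of these segments at distance $s$ from $o$ are at most $Ce^{-a(r(x)-s)}$ apart. The angle between the segments is at most $Ce^{-ar(x)}$.
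\item[(b)] If a triangle $y,p,x$ has angle at least $\pi/2$ at $p$, then $d(y,x)\ge d(y,p)+d(p,x)-C$, and the angle at $y$ is at most $Ce^{-a\,d(y,p)}$.
\item[(c)] From a point at distance at least $\rho+\tau$ from its centre, a closed ball of radius $\rho$ is seen under an angle at most $Ce^{-a\tau}$.
\end{itemize}

\smallskip\noindent(F3) Let $\zeta\ge0$ be smooth, supported in $[0,1)$ and equal to $1$ near $0$. For continuous $F$ put
\[
\tilde F(x)=\int\zeta(d(x,z))F(z)\,{\rm d}z\Big/\int\zeta(d(x,z))\,{\rm d}z .
\]
Then $|\tilde F-F|+|\nabla\tilde F|+|\Delta\tilde F|\le C\osc_{B_1(x)}F$ at each point $x$.

\smallskip\noindent(F4) \emph{Harnack inequality at infinity} (\cite[Section 5]{AS}, \cite[Chapter II]{SY}; see also \cite{Anc}). Let $p\in M$ and let $e\in T_pM$ be a unit vector. Let $\Gamma$ be the cone of points $x\ne p$ such that $[p,x]$ makes an angle less than $\pi/4$ with $e$. Let $\Gamma'$ be the set where this angle is less than $\pi/8$ and $d(p,x)>1$. Suppose that $f_1,f_2$ are positive and harmonic in $\Gamma$, continuous in $\overline\Gamma$, and tend to $0$ at infinity in $\overline\Gamma$. Then
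\[
\sup_{\Gamma'}f_1/f_2\le C_1\inf_{\Gamma'}f_1/f_2 .
\]

\end{document}
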